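# How Rare Can a Failed Law Be? A Margulis–Talagrand Inequality for Covers of the Hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stability theorems say that operations which usually obey their laws are close to operations which always do. For $m$ commuting bit flips, the known theorems lose a factor of order $m$, and this loss is necessary when failures are counted one law at a time. A random test counts differently: it draws a state and checks every law there.

We ask how rare the failing states of a badly wrong implementation can be. Let $m$ involutions each flip one bit of a label, and let $s(x)$ be the number of pairs that do not commute at the state $x$. We prove that deleting a fraction $O(\log^2m)\cdot\mathbb E\sqrt{s/m}$ of the edges leaves a disjoint union of subgraphs of the hypercube. The classical bound is $O(\mathbb E[s/m])$. This extends the isoperimetric inequalities of Margulis and Talagrand from sets to covers, and to $1$-cochains over every finite group. It is optimal up to the logarithms. The proof compares products of flips with a quantum walk in the trace norm.

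Consequently, if the flips of a read–write interface preserve the sample distribution, its average distance from a record is at most $\tilde O(\sqrt m)$ times the probability of a failing state. If the distribution is only stationary, the factor can be $\tilde\Omega(m)$. Both orders are tight. The second determines, up to logarithms, the coefficient of law checks after long runs, which Guo, Ren, Yang, Sun and Yang left open.

## 1 Introduction

A record of $m$ bits obeys a few simple laws. For instance, writes to different bits commute. Random testing checks such laws at sampled states (Claessen and Hughes, 2002). Guo et al. (2026) ask when a pass shows that the code is close to a record. They bound the distance from a record by $K\gamma$, where $\gamma$ is the probability that some law fails at a sample, so that $O(K/\epsilon)$ samples certify distance below $\epsilon$. Their *coefficient* $K$ is $O(m^2\log m)$ from one start state and $O(m\log m)$ after sufficiently long runs. They leave its true order open.

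The question remains in the classical setting of stability, where the flips of the bits preserve the sample distribution. There it is an isoperimetric problem. The states and flips form a graph that covers the hypercube, and a failed law is a square that does not close. Coboundary expansion shows that a cover far from a union of cubes has many such squares. As a state lies on $\binom m2$ squares, this forces only a fraction $\Omega(1/m)$ of the states to fail.

The same gap appears one degree lower. Edge expansion shows only that a balanced subset of the cube has vertex boundary $\Omega(1/m)$. The truth is $\Omega(1/\sqrt m)$, and the inequalities of Margulis (1974) and Talagrand (1993) explain why: the edge inequality survives when each vertex contributes the square root of its number of boundary edges.

We prove a square-root inequality for covers (Theorem 2) and for group-valued cochains (Corollary 3). In particular, a cover at constant distance from a union of cubes fails at a fraction $\tilde\Omega(1/\sqrt m)$ of its states.

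The main step concerns reordering. Suppose that $k$ involutions commute pairwise outside a set of density $\gamma$. Sorting by adjacent transpositions shows that their products in two orders differ on a set of density $O(k^2\gamma)$. We improve this to $O(k\log k\cdot\gamma)$ (Theorem 1).

Guo et al. stress that a test generates its own sample distribution, which the flips need not preserve. Theorem 4 shows that this squares the coefficient. The table uses the distance averaged over the setters. Its second row also holds for the largest disagreement of a setter, which they use.

| Sample distribution | Upper bound on $K$ | Lower bound on $K$ |
|---|---|---|
| preserved by the flips | $O(\sqrt m\log^2m)$, Thm. 4(a) | $\Omega(\sqrt m)$, Thm. 4(b) |
| stationary, or after runs of mean at least $m\log m$ | $O(m\log m)$, Guo et al. | $\Omega(m/\log^3m)$, Thm. 4(c) |

### 1.1 Related work

**Stability and coboundary expansion.** Over $\mathbb F_2$, the cube satisfies a linear inequality between the distance of a cochain from the coboundaries and the size of its coboundary (Gromov, 2010; Kozlov and Meshulam, 2018). In degree one, the usual cone argument also applies to covers and gives the bound $O(\mathbb E[s/m])$. Dotterrer (2012) proves filling inequalities for cycles in the cube. Dinur and Meshulam (2022) and Chapman and Lubotzky (2023) relate covers, non-abelian cochains and stability. For almost commuting unitary involutions, Chapman, Vidick and Yuen (2026) show that a loss of order $m$ is necessary and sufficient. These results sum the defect over cells or relations. They gain nothing when the defect is concentrated at few states.

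**Isoperimetry on the cube.** Talagrand (1993) proves $\operatorname{Var}f=O(\mathbb E\sqrt{s_f})$ for a Boolean function $f$ with sensitivity $s_f$. Later work gives directed versions (Khot et al., 2018), refinements (Eldan and Gross, 2022; Eldan et al., 2022), sharp constants (Durcik et al., 2026) and higher-order versions (Han and Li, 2026). These concern functions, which are cochains of degree zero. We know of no earlier square-root inequality in degree one, even over $\mathbb F_2$.

**Techniques.** Ben Efraim and Lust-Piquard (2008) use rotations in a matrix algebra to transfer the Gaussian argument of Maurey and Pisier to the cube. Our quantum walk is in this spirit. The commutator bound for a product of exponentials is standard (see Childs et al., 2021), and Brown (2022) exploits cancellation among such commutators in the Frobenius norm. Adding Hellinger distances before rounding by correlated sampling comes from work on parallel repetition (Raz, 2011; Barak et al., 2008). Our lower bounds use the twisted interface and the forcing argument of Guo et al. (2026). We add a clock that makes a hard distribution stationary.

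## 2 Covers, interfaces and distances

Throughout, $m\ge2$ and $\Lambda=\lceil\log_2m\rceil$. The letters $C,c$ denote positive absolute constants, which may change from line to line.

**Covers.** A *cover* consists of a finite set $S$ of states, a *label* $r\colon S\to\{0,1\}^m$, and involutions $F_1,\dots,F_m$ of $S$ with $r(F_ix)=r(x)\oplus\mathbf e_i$. In a cover, a random state is uniform.

A pair $\{i,j\}$ *fails* at $x$ if $F_iF_jx\ne F_jF_ix$. Let $s(x)$ count the failing pairs at $x$, and let $s_J(x)$ count those contained in $J\subseteq[m]$. A set $W\subseteq S$ is a *witness set* if, for all $x$ and all ordered pairs $(i,j)$,
$$F_iF_jx\ne F_jF_ix\quad\Longrightarrow\quad x\in W\ \text{ or }\ F_iF_jx\in W.$$
The main example is $W=\{s>0\}$. Other witness sets are needed only for Theorem 4(a).

A partition $\mathcal P$ of $S$ is *injective* if no part has two states with the same label. Each part then embeds in a hypercube. Let $\epsilon_i(\mathcal P)$ be the probability that $x$ and $F_ix$ lie in different parts.

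**Interfaces and laws.** We follow Guo et al. (2026). An *interface* has a finite state set $S$, a label $r\colon S\to\{0,1\}^m$, and arbitrary maps $T_{i,a}\colon S\to S$, its *setters*, for $i\in[m]$ and $a\in\{0,1\}$. Its *flips* $F_ix=T_{i,1-r_i(x)}x$ need not be involutions. The laws at $x$ are, for all $i\ne j$ and $a,b$:

- success and preservation: $r_i(T_{i,a}x)=a$ and $r_j(T_{i,a}x)=r_j(x)$;
- write-back and overwrite: $T_{i,r_i(x)}x=x$ and $T_{i,a}T_{i,b}x=T_{i,a}x$;
- commutation: $T_{i,a}T_{j,b}x=T_{j,b}T_{i,a}x$.

An interface is *composable* if it is a disjoint union of *cubes*: copies of $\{0,1\}^m$ on which $r$ is the identity and $T_{i,a}$ sets coordinate $i$ to $a$.

**Distributions.** A distribution $\mu$ on $S$ is *invariant* if each flip preserves it. Let $P$ be the kernel that applies a uniformly random setter, and call $\mu$ *stationary* if $\mu P=\mu$. Runs of mean $\ell$ from a start distribution $\nu$ produce the distribution $\mu_\ell=(1-q)\sum_{n\ge0}q^n\nu P^n$, where $q=\ell/(1+\ell)$.

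**Distances.** Let $\mathcal N$ be the set of states where some law fails, and put $\gamma_\mu=\mu(\mathcal N)$. We compare with composable interfaces $(\tilde r,\tilde T)$ on finite sets containing $S$. The *average distance* $\bar D_\mu$ is the infimum of
$$\frac1{2m}\sum_{i,a}\mu\{T_{i,a}\ne\tilde T_{i,a}\}.$$
The distance $D^\infty_\mu$ of Guo et al. is the infimum of the largest probability that one setter or one label coordinate differs. So $\bar D_\mu\le D^\infty_\mu$. The composable interfaces that we construct keep all labels.

## 3 Reordering flips

For an order $\pi$ of a set $J\subseteq[m]$, let $F_\pi$ apply the flips of $J$ once each in this order.

**Theorem 1 (Reordering).** *Let $W$ be a witness set of a cover, and let $|J|=k\ge2$.*

*(a) Any two orders $\pi,\pi'$ of $J$ satisfy*
$$\Pr(F_\pi x\ne F_{\pi'}x)\le4k\lceil\log_2k\rceil\Pr(x\in W).$$

*(b) Two independent uniformly random orders satisfy*
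$$\Pr(F_\pi x\ne F_{\pi'}x)\le8\lceil\log_2k\rceil\,\mathbb E[\mathbf 1_W\sqrt{s_J}].$$

The theorem applies to arbitrary involutions $G_i$ of a finite set, as the maps $(x,b)\mapsto(G_ix,b\oplus\mathbf e_i)$ form a cover.

**Why Theorem 1 holds.** Let $U_i$ be the permutation matrix of $F_i$. The proof has three steps (Appendix A).

- *A product with no order.* The unitary matrix $V_J=\exp\big(\frac{\mathrm i\pi}2\sum_{i\in J}(I-U_i)\big)$ equals $\prod_{i\in J}U_i$ if the flips commute. In general it is not a permutation, but it depends on no order.
- *Failures at one state add in squares.* For disjoint $L,R$, the commutator of $\sum_LU_i$ and $\sum_RU_j$ controls $V_LV_R-V_{L\cup R}$. In its column at $x$, different pairs reach different labels. So the length of this column has the order of the square root of the number of failing pairs.
- *Failures at different states add linearly.* The trace norm is at most the sum of the column lengths. Halving an order repeatedly therefore shows that its product is close to $V_J$ in the trace norm. For two permutations, this norm bounds the Hamming distance.

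## 4 An isoperimetric inequality for covers

**Theorem 2 (Isoperimetry).** *For every cover and witness set $W$, some injective partition $\mathcal P$ satisfies*
$$\frac1m\sum_{i=1}^m\epsilon_i(\mathcal P)\le C\log^2m\cdot\mathbb E\Big[\mathbf 1_W\sqrt{s/m}\Big].$$

So, if all pairs commute outside a set of density $\gamma$, it suffices to delete a fraction $O(\sqrt m\log^2m\cdot\gamma)$ of the edges. The bound does not depend on $|S|$.

**Corollary 3 (Cochains).** *Let $\Gamma$ be a finite group. Give each directed edge of $\{0,1\}^m$ an element $\alpha(b,b')=\alpha(b',b)^{-1}$ of $\Gamma$. Let $s(b)$ count the squares at $b$ around which the product is not the identity. Then some $g\colon\{0,1\}^m\to\Gamma$ satisfies $\alpha(b,b')=g(b)^{-1}g(b')$ on all but a fraction $C\log^2m\cdot\mathbb E\sqrt{s/m}$ of the edges.*

**Why Theorem 2 holds.** Let the failing states have density $\gamma\ge1/m$, and ignore logarithms. Appendix B gives the proof.

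- *Blocks of $1/\gamma$ flips have a majority endpoint.* By Theorem 1, most orders of such a block usually lead to one state. We run a walk that proposes a block of writes and moves to this state. If there is no clear majority, it rejects the proposal and stays.
- *A transcript separates states of one label.* Each accepted move can be undone. So the start label, the proposals, the decisions and the end state determine the start state.
- *Neighbors have close transcripts.* The walks from $x$ and $F_ix$ can follow each other until a write to $i$ merges them. For a suitable block size, a variance identity bounds the squared Hellinger distance of one step by $\gamma$, on average over $x$ and $i$. Merging takes $m\gamma$ steps. The squares add, so the transcripts are at distance $\sqrt m\,\gamma$.
- *Equal transcripts form the parts.* Correlated sampling draws one transcript for each state so that neighbors usually agree. States whose walk rejects too often try again with blocks of half the size. They become rarer at the rate that offsets the longer walk, so all block sizes obey the same bound.

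## 5 Invariant and stationary samples

**Theorem 4 (Law checks).**

*(a) Every interface and invariant distribution $\mu$ satisfy*
$$\bar D_\mu\le C\sqrt m\log^2m\cdot\gamma_\mu,\qquad D^\infty_\mu\le C\log^2m\,\big(\sqrt m\,\gamma_\mu+1/\sqrt m\big).$$

*(b) For all large $m$, some interface and invariant distribution $\mu$ have $\gamma_\mu\le C/m$ and $\bar D_\mu\ge c/\sqrt m$. Its flips form a cover, and $\mu$ is uniform.*

*(c) For all large $m$, some interface has a unique stationary distribution $\mu$, with $\gamma_\mu\le C\log m/m$ and $\bar D_\mu\ge c/\log^2m$.*

Guo et al. (2026, "Worst start distribution", part (b)) prove $D^\infty_{\mu_\ell}\le4\alpha(2e)^{2/\alpha}m^{1+2/\alpha}\gamma_{\mu_\ell}$ for every $\alpha>0$ and $\ell\ge\alpha m$. For $\alpha=\log m$ this coefficient is $O(m\log m)$. A stationary start distribution equals its own $\mu_\ell$ for every $\ell$. So (c) shows that their coefficient is optimal up to logarithms for every $\ell\ge m\log m$.

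At the threshold $c/\log^2m$, for either distance, law checks at $O(\sqrt m\log^4m)$ invariant samples therefore certify. With stationary samples they need $\Omega(m/\log m)$.

**Why Theorem 4 holds.** For (a), we discard the transitions that have a wrong label or cannot be undone. The remaining ones lift to a cover, for which $\mathcal N$ gives a witness set. Repeating variables in the lift gives a bound for every weighting of the variables, and this leads to the bound on $D^\infty_\mu$ (Appendix C).

Parts (b) and (c) use a twist, in which commutation fails only where two blocks of variables are both balanced (Appendix D). Part (b) takes one large twist. Part (c) takes many small ones, and the remaining variables act as a clock. The clock resets the state after about $m/\log m$ writes, almost always before a twist becomes balanced. Nearly all failures then occur next to a reset.

## 6 Discussion

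**Tightness.** In the cover of Theorem 4(b), $\mathbb E\sqrt{s/m}=O(1/\sqrt m)$. So Theorem 2 is optimal up to the factor $\log^2m$, and no smaller power of $s/m$ can replace the square root. The same cover shows that Theorem 1(a) is optimal up to its logarithm.

**Scope.** Our composable interfaces may have added states. The bound on $D^\infty_\mu$ has an additive term, so it certifies only thresholds above order $\log^2m/\sqrt m$. The bound on $\bar D_\mu$ applies at all thresholds.

**One start state.** In Theorem 4(c), $\mu_\ell\to\mu$ as $\ell\to\infty$ from every start state, as every limit point is stationary. The distances and $\gamma_\mu$ are continuous in $\mu$. So a coefficient valid for all means from one start state is $\Omega(m/\log^3m)$. We do not improve the upper bound $O(m^2\log m)$ of Guo et al. for this case.

**Open problems.** First, whether the logarithms in Theorems 1 and 2 are needed. Second, whether a square-root inequality holds for cochains of every degree over $\mathbb F_2$. Third, how rare the failing states of a cover can be at constant distance: the example of Theorem 4(b) shows tightness only near distance $1/\sqrt m$.

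## Appendix A. Proof of Theorem 1

Let $\mathbf 1_x$ be the basis vector of $x\in S$, so that $U_i\mathbf 1_x=\mathbf 1_{F_ix}$. Let $U_\pi$ be the matrix of $F_\pi$. We write $|\cdot|$ for the Euclidean length of a vector.

Let $\|M\|_1$ be the sum of the singular values of $M$, divided by $|S|$. This norm is invariant under adjoints and under multiplication by unitary matrices. Also
$$|\operatorname{tr}M|/|S|\le\|M\|_1\le\mathbb E_x|M\mathbf 1_x|,\tag{1}$$
where the second bound splits $M$ into its columns.

**Commutators.** Let $L,R\subseteq[m]$ be disjoint. Let $s_{L,R}(x)$ count the failing pairs with one element in each, and put $M=[\sum_{i\in L}U_i,\sum_{j\in R}U_j]$. Then
$$M\mathbf 1_x=\sum_{i\in L,\,j\in R}\big(\mathbf 1_{F_iF_jx}-\mathbf 1_{F_jF_ix}\big).$$
The term $(i,j)$ is supported on the label $r(x)\oplus\mathbf e_i\oplus\mathbf e_j$. So the terms are orthogonal, and $|M\mathbf 1_x|=\sqrt{2s_{L,R}(x)}$.

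Let $\Pi$ be the coordinate projection onto $W$. As $W$ is a witness set, $(I-\Pi)M(I-\Pi)=0$, so $M=M\Pi+\Pi M(I-\Pi)$. As $M^*=-M$, we have $\|\Pi M\|_1=\|M\Pi\|_1$. By (1),
$$\|M\|_1\le2\|M\Pi\|_1\le2\sqrt2\,\mathbb E[\mathbf 1_W\sqrt{s_{L,R}}].\tag{2}$$

**Exponentials.** For Hermitian $X,Y$,
$$\frac d{du}\Big(e^{\mathrm iuX}e^{\mathrm iuY}e^{-\mathrm iu(X+Y)}\Big)=\mathrm i\,e^{\mathrm iuX}[X,e^{\mathrm iuY}]e^{-\mathrm iu(X+Y)},$$
$$[X,e^{\mathrm iuY}]=\mathrm i\int_0^ue^{\mathrm ivY}[X,Y]e^{\mathrm i(u-v)Y}dv.$$
Integrating over $u\in[0,1]$ gives $\|e^{\mathrm iX}e^{\mathrm iY}-e^{\mathrm i(X+Y)}\|_1\le\frac12\|[X,Y]\|_1$. With (2), the matrices $V_J$ of Section 3 satisfy
$$\|V_LV_R-V_{L\cup R}\|_1\le\frac{\pi^2}8\|M\|_1\le4\,\mathbb E[\mathbf 1_W\sqrt{s_{L,R}}].\tag{3}$$
Also $V_{\{i\}}=U_i$, as $U_i$ is symmetric with eigenvalues $\pm1$.

**Halving an order.** Split $\pi$ into two consecutive pieces whose sizes differ by at most one, and repeat until all pieces are single flips. This takes $\lceil\log_2k\rceil$ levels, and the pieces split at one level are disjoint. Merging the pieces back, (3) and unitary invariance give
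$$\|U_\pi-V_J\|_1\le4\sum_{(L,R)}\mathbb E[\mathbf 1_W\sqrt{s_{L,R}}],\tag{4}$$
where the sum runs over the splits. By (1),
$$\Pr_x(F_\pi x\ne F_{\pi'}x)=\frac{\operatorname{tr}\big(U_\pi^*(U_\pi-U_{\pi'})\big)}{|S|}\le\|U_\pi-V_J\|_1+\|U_{\pi'}-V_J\|_1.$$

For (a), use $\sqrt{s_{L,R}}\le(|L|+|R|)/2$. Each level then contributes at most $2k\Pr(x\in W)$ to the right side of (4).

For (b), fix the positions of a split. Under a random order, a given pair in $J$ has one element in $L$ and one in $R$ with probability
$$\frac{2|L||R|}{k(k-1)}\le\Big(\frac{|L|+|R|}k\Big)^2.$$
By Jensen's inequality, $\mathbb E_\pi\sqrt{s_{L,R}(x)}\le\sqrt{s_J(x)}\,(|L|+|R|)/k$. So each level contributes at most $4\,\mathbb E[\mathbf 1_W\sqrt{s_J}]$ in expectation. ∎

## Appendix B. Proof of Theorem 2

Put $A=\mathbb E[\mathbf 1_W\sqrt s]$. We construct a random injective partition with $\mathbb E\sum_i\epsilon_i\le C\sqrt m\,\Lambda^2A$.

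### B.1 Averaging over orders

Let $K_J$ be the mean of $U_\pi$ over the orders of $J$, with $K_\varnothing=I$. Its column $K_J\mathbf 1_x$ is the distribution of $F_\pi x$. Reversing an order inverts $F_\pi$, so $K_J$ is symmetric and doubly stochastic.

Put $\|M\|_2^2=\mathbb E_x|M\mathbf 1_x|^2$. This norm is invariant under transposition and under multiplication by permutation matrices. The number $\Delta_J=1-\|K_J\|_2^2$ is the probability in Theorem 1(b), and it vanishes for $|J|\le1$.

For $0<t<1$, let $J$ contain each variable independently with probability $t$, and define
$$\Delta(t)=\mathbb E\,\Delta_J,\qquad E_i(t)=\mathbb E\,\|K_{J\setminus i}U_i-K_{J\cup i}\|_2^2.$$
As $\mathbb E_Js_J(x)=t^2s(x)$, Theorem 1(b) and Jensen's inequality give
$$\Delta(t)\le8\Lambda At.\tag{5}$$

**Lemma 5 (Block sizes).** *For each integer $l\ge0$, some $t_l\in[2^{-l-2},2^{-l-1}]$ has $\sum_iE_i(t_l)\le16\Lambda A$.*

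**Proof.** Conditioning on the first flip shows that $K_J$ is the mean of $K_{J\setminus i}U_i$ over $i\in J$. By the formula for a variance,
$$\sum_{i\in J}\|K_{J\setminus i}U_i-K_J\|_2^2=\sum_{i\in J}\big(\|K_{J\setminus i}\|_2^2-\|K_J\|_2^2\big)=\sum_{i\in J}(\Delta_J-\Delta_{J\setminus i}).$$
The left side has expectation $t\sum_iE_i(t)$. The right side has expectation $t\sum_i\mathbb E(\Delta_{J\cup i}-\Delta_{J\setminus i})=t\Delta'(t)$. So $\sum_iE_i(t)=\Delta'(t)$. The mean value theorem, (5) and $\Delta\ge0$ give the claim. ∎

### B.2 A smooth majority rule

Let $\theta(u)=2\pi\min\{(u-\frac12)_+,\frac14\}$. For a probability vector $p$ on $S$, let $\hat p$ be the distribution on $S\cup\{\bot\}$ that gives mass $\sin^2\theta(p_y)$ to $y$ and the rest to $\bot$. Only a state with $p_y>1/2$ gets positive mass, and a state with $p_y\ge3/4$ gets all of it.

Put $h(p,p')=|\sqrt{\hat p}-\sqrt{\hat p'}|$. This Hellinger distance is at least the total variation distance of $\hat p$ and $\hat p'$.

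**Lemma 6 (Smoothness).** *We have $h(p,p')\le9|p-p'|$. If $\max_yp_y\ge7/8$ and $|p-p'|\le1/8$, then $h(p,p')=0$.*

**Proof.** The vector $\sqrt{\hat p}$ is $\mathbf 1_\bot$ rotated by the angle $\theta(p_y)$ towards the majority state $y$, if there is one. If $p$ and $p'$ have different majority states, compare both vectors with $\mathbf 1_\bot$. Otherwise the two rotations lie in one plane. In both cases
$$h(p,p')\le\sum_y|\theta(p_y)-\theta(p'_y)|.$$
At most two terms are nonzero, and $\theta$ is $2\pi$-Lipschitz. So the sum is at most $2\pi\sqrt2\,|p-p'|$. In the second claim, one state has mass at least $3/4$ under both vectors. ∎

### B.3 The walk

Fix $0<t\le1/2$. A *proposal* $w\in\{0,1,*\}^m$ has independent coordinates, equal to $0$ and to $1$ with probability $t$ each. Put $J(z,w)=\{j:w_j=1-r_j(z)\}$. For every state $z$, this set contains each variable independently with probability $t$.

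A step from $z$ draws a fresh proposal $w$, and then an *outcome* from $\hat p$, where $p=K_{J(z,w)}\mathbf 1_z$. If the outcome is a state, the step is *accepted* and the walk moves there. Otherwise the step is *rejected* and the walk stays at $z$. Let $X_0,X_1,\dots$ be the states of the walk. A variable $i$ is *written* once some accepted step has $w_i\ne*$.

The walk stops in one of two ways. It *aborts* as soon as more than half of its steps so far are rejected. It *succeeds* as soon as all variables are written. The *transcript* of a successful walk lists its proposals, which steps were accepted, and its last state. An aborted walk has the transcript $\bot$. Let $f(x)$ be the probability that the walk from $x$ aborts.

**Lemma 7 (The walk).**

*(i) A successful transcript has positive probability from at most one state of each label.*

*(ii) $\mathbb Ef\le8\Delta(t)$.*

*(iii) Let $X_0$ be uniform. Let $O_{i,n}$ be the event that after $n$ steps the walk has not aborted and $i$ is not written. Every function $\varphi\ge0$ on $S$ satisfies*
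$$\sum_{n\ge0}\mathbb E[\varphi(X_n)\mathbf 1_{O_{i,n}}]\le\frac2t\,\mathbb E\varphi.$$

*In particular, the walk stops almost surely from every state.*

**Proof.** (i) The start label and the transcript determine every label of the walk, and so every set $J$. An accepted move from $z$ to $y$ needs $K_J(y,z)>1/2$. The row of $y$ sums to one, so $y$ and $J$ determine $z$. Going back from the last state recovers the start state.

For (ii) and (iii), let $X_0$ be uniform, and continue the walk after it stops. The set $J$ of a step is independent of the past. Given $J$, the transition matrix is symmetric and stochastic. So every $X_n$ is uniform, and the indicators of rejection form a stationary sequence.

(ii) Rejection needs $\max_yp_y<3/4$, and then $1-|p|^2>1/4$. So a step is rejected with probability at most $4\Delta(t)$. The maximal ergodic inequality says that, for a nonnegative stationary sequence, some initial average exceeds $1/2$ with probability at most twice the mean. This gives (ii).

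(iii) Condition on $X_0$, all sets $J$ and all outcomes. These determine the states and the accepted steps. If $i\in J$ at a step, then $w_i\ne*$. If $i\notin J$, then $w_i\ne*$ with conditional probability $t/(1-t)\ge t$, independently over the steps, as this choice does not affect the states. A walk that has not aborted after $n$ steps has at least $n/2$ accepted steps. So $O_{i,n}$ has conditional probability at most $(1-t)^{n/2}$. Finally, $\sum_{n\ge0}(1-t)^{n/2}\le2/t$. Taking $\varphi=1$ gives the last claim. ∎

### B.4 Walks from neighboring states

Let $d_i(x)$ be the total variation distance between the transcripts from $x$ and from $F_ix$.

**Lemma 8 (Neighbors).** *With $E_i=E_i(t)$,*
$$\mathbb E\,d_i^2\le\frac{648}t\,E_i,\qquad\mathbb E\,d_i\le\frac Ct\Big(\sqrt{\Delta(t)E_i}+E_i\Big).$$

**Proof.** *A common encoding.* The *history* of the walk from $x$ lists its proposals and outcomes until it stops. We encode the walk from $F_ix$ in the same way, with one change. An accepted outcome $y$ is listed as $F_iy$ if $i$ is still not written after this step. Let $Q$ and $Q'$ be the distributions of the two histories.

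A successful walk has written $i$, so its last state is listed unchanged. Hence the transcript is the same function of the history for both walks, and $d_i(x)\le\operatorname{TV}(Q,Q')$.

Consider a prefix of a history at which the walks have not stopped. Let $z$ be its last listed state, or $x$ if there is none. If $i$ is written, both walks are at $z$, and their next entries have the same distribution. Otherwise they are at $z$ and $F_iz$. Given the next proposal $w$, put $J=J(z,w)$. The next listed outcomes then have the distributions $\hat p$ and $\hat p'$, where
$$p=K_J\mathbf 1_z,\qquad p'=\begin{cases}U_iK_JU_i\mathbf 1_z&\text{if }w_i=*,\\ K_{J\triangle\{i\}}U_i\mathbf 1_z&\text{if }w_i\ne*.\end{cases}$$

*One step.* Let $z$ be uniform. Condition on $J$ and on whether $w_i=*$; both are independent of $z$. Put $M=K_{J\setminus i}U_i-K_{J\cup i}$.

If $w_i\ne*$, then $\mathbb E_z|p-p'|^2=\|M\|_2^2$, whether or not $i\in J$. If $w_i=*$, then $i\notin J$ and $K_JU_i-U_iK_J=M-M^{\mathsf T}$, so $\mathbb E_z|p-p'|^2\le4\|M\|_2^2$. With Lemma 6,
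$$\mathbb E|p-p'|^2\le4E_i,\qquad\mathbb E\,h(p,p')^2\le324E_i.\tag{6}$$

*The first bound.* Put $H(z)=\mathbb E_w\,h(p,p')^2$. This is the squared Hellinger distance between the next entries at a prefix where $i$ is not written. Replacing $z$ by $F_iz$ exchanges $p$ and $p'$, up to applying $U_i$ to both. So $H(F_iz)=H(z)$.

Write $Q(u)$ and $Q'(u)$ for the probabilities of a prefix $u$, and $z_u$ for its state $z$. Extending such a prefix by one step lowers the affinity $\sum\sqrt{QQ'}$ by $\frac12\sqrt{Q(u)Q'(u)}\,H(z_u)$. Extending a prefix where $i$ is written does not change the affinity. Both walks stop almost surely, so
$$d_i(x)^2\le|\sqrt Q-\sqrt{Q'}|^2=\sum_u\sqrt{Q(u)Q'(u)}\,H(z_u)\le\sum_u\frac{Q(u)+Q'(u)}2H(z_u).$$
Here $u$ runs over the prefixes that have not aborted and have not written $i$.

Average over $x$. The state $F_ix$ is also uniform, and $H\circ F_i=H$. So Lemma 7(iii) applies to both terms and gives $\mathbb E\,d_i^2\le(2/t)\,\mathbb EH$. Now use (6).

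*The second bound.* Couple the two histories optimally, one step at a time. By Lemma 7(iii), $\mathbb E\,d_i\le(2/t)\,\mathbb E\,h(p,p')$. By Lemma 6, Markov's inequality and (6),
$$\Pr(h\ne0)\le\Pr\big(1-|p|^2>\tfrac18\big)+\Pr\big(|p-p'|>\tfrac18\big)\le8\Delta(t)+256E_i.$$
The Cauchy–Schwarz inequality and (6) finish the proof. ∎

### B.5 All block sizes

Let $l^*=\lceil\frac12\log_2m\rceil$. From each state $x$, run independent walks with the parameters $t_0,\dots,t_{l^*}$ of Lemma 5. Write $f_l$ and $d_{i,l}$ for the quantities above at $t=t_l$.

Let $Z(x)$ consist of the least $l$ whose walk succeeds, together with its transcript. If all walks abort, let $Z(x)=x$. By Lemma 7(i), a value of $Z$ has positive probability from at most one state of each label.

Couple the transcripts from $x$ and $F_ix$ optimally, independently for each $l$. A first mismatch at $l\ge1$ matters only if walk $l-1$ aborted. So
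$$\operatorname{TV}\big(Z(x),Z(F_ix)\big)\le d_{i,0}(x)+\sum_{l=1}^{l^*}f_{l-1}(x)\,d_{i,l}(x)+f_{l^*}(x).\tag{7}$$
By Lemma 7(ii), (5), Lemma 5 and the Cauchy–Schwarz inequality,
$$\mathbb Ef_l^2\le\mathbb Ef_l\le64\Lambda At_l,\qquad\sum_i\sqrt{E_i(t_l)}\le4\sqrt{m\Lambda A}.$$
We average each term of (7) over $x$ and sum over $i$.

- As $t_0\ge1/4$ and $\Delta(t_0)\le4\Lambda A$, the second bound of Lemma 8 gives $\sum_i\mathbb E\,d_{i,0}\le C\sqrt m\,\Lambda A$.
- For $l\ge1$, we have $t_{l-1}\le4t_l$. The Cauchy–Schwarz inequality and the first bound of Lemma 8 give
$$\sum_i\mathbb E[f_{l-1}d_{i,l}]\le\sqrt{64\Lambda At_{l-1}}\sum_i\sqrt{648E_i(t_l)/t_l}\le C\sqrt m\,\Lambda A.$$
- As $t_{l^*}\le1/\sqrt m$, the last term contributes at most $64\sqrt m\,\Lambda A$.

The total is at most $C\sqrt m\,\Lambda^2A$.

Correlated sampling couples finitely many distributions on a countable set so that any two samples differ with probability at most twice the total variation distance of their distributions (Kleinberg and Tardos, 2002; Holenstein, 2009). Couple the variables $Z(x)$ in this way, and partition $S$ by their values. The partition is injective almost surely, and $\mathbb E\sum_i\epsilon_i\le C\sqrt m\,\Lambda^2A$. Some outcome attains this bound, which proves Theorem 2. ∎

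### B.6 Proof of Corollary 3

Apply Theorem 2 with $W=S$ to the cover on $S=\{0,1\}^m\times\Gamma$ given by
$$F_i(b,a)=\big(b\oplus\mathbf e_i,\ a\,\alpha(b,b\oplus\mathbf e_i)\big).$$
It has $s(b,a)=s(b)$. Order the parts at random. Let $(b,g(b))$ be the state of label $b$ in the first part that has such a state.

Fix an edge $\{b,b'\}$ of the cube, and suppose that the partition cuts $j$ of its $|\Gamma|$ lifts. Then $|\Gamma|-j$ parts contain a lift, and at most $|\Gamma|+j$ parts have a state of label $b$ or $b'$. If the first of the latter contains a lift, then $g(b')=g(b)\alpha(b,b')$. So the edge is violated with probability at most $2j/|\Gamma|$. Averaging over the edges gives the claim. ∎

## Appendix C. Proof of Theorem 4(a)

Put $\gamma=\gamma_\mu$. For an injective partition $\mathcal P$ of the states of the interface, let $\epsilon_i(\mathcal P)$ now be the $\mu$-mass of the states $x\notin\mathcal N$ that $\mathcal P$ separates from $F_ix$.

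Give each part its own cube, place its states at their labels, and fill the other positions with new states. Suppose that $x\notin\mathcal N$ and $F_ix$ share a part. Then this composable interface keeps both setters of $i$ at $x$, by success, preservation and write-back. So
$$\mu\{T_{i,a}\ne\tilde T_{i,a}\}\le\gamma+\epsilon_i(\mathcal P).\tag{8}$$

**Lemma 9 (Weighted partitions).** *For every probability vector $\lambda$ on $[m]$, some injective partition has $\sum_i\lambda_i\epsilon_i\le\eta$, where $\eta=C\sqrt m\log^2m\cdot\gamma$.*

**Proof.** Each flip maps the finite support of $\mu$ onto itself. So it permutes the support and keeps the mass of each state. Both sides of the claim add over the sets on which $\mu$ is constant. We may therefore assume that $\mu$ is uniform on a set $S_0$ which every flip permutes. States outside the support form parts of their own.

*Involutions.* Call $(x,i)$ *sound* if $r(F_ix)=r(x)\oplus\mathbf e_i$ and $F_iF_ix=x$. Then $(F_ix,i)$ is sound as well. Put $G_ix=F_ix$ if $(x,i)$ is sound, and $G_ix=x$ otherwise. Each $G_i$ is an involution of $S_0$. At a state $x\notin\mathcal N$, the laws make every $(x,i)$ sound.

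We claim that $G_iG_jx=G_jG_ix$ whenever $i\ne j$ and both $x$ and $y=G_iG_jx$ lie outside $\mathcal N$. Here $G_jx=F_jx$. If $(F_jx,i)$ were not sound, then $y=F_jx$ would lie in $\mathcal N$. So $y=F_iF_jx$, which equals $F_jF_ix$ by preservation and commutation at $x$. As $(y,j)$ is sound, $F_jF_jy=y=F_jF_ix$. Injectivity of $F_j$ gives $F_jy=F_ix$. So $G_jy=G_ix$, and applying $G_j$ proves the claim.

*A lift.* Let $n_i=\lfloor m\lambda_i\rfloor+1$ and $m'=\sum_in_i\le2m$. Index $m'$ coordinates by the pairs $(i,j)$ with $1\le j\le n_i$. On $S_0\times\{0,1\}^{m'}$, with the second component as label, put
$$\hat F_{i,j}(x,b)=(G_ix,\ b\oplus\mathbf e_{i,j}).$$
This is a cover. Two flips with the same $i$ commute, so by the claim the states with $x\in\mathcal N$ form a witness set. Theorem 2 gives an injective partition of the lift whose cut probabilities satisfy
$$\sum_{i,j}\hat\epsilon_{i,j}\le Cm^{3/2}\log^2m\cdot\gamma.$$

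*Returning to $S_0$.* Draw $b\in\{0,1\}^{m'}$ and indices $j_i\le n_i$ uniformly and independently. Pull the partition back along
$$\iota(x)=\Big(x,\ b\oplus\sum_ir_i(x)\,\mathbf e_{i,j_i}\Big).$$
The map $\iota$ is injective and sends states of equal label to states of equal label. So the new partition is injective. For $x\notin\mathcal N$, we have $\iota(F_ix)=\hat F_{i,j_i}\iota(x)$. Given the indices, $\iota(x)$ is uniform in the lift when $x$ is uniform. Hence $\mathbb E\epsilon_i\le n_i^{-1}\sum_j\hat\epsilon_{i,j}$. As $\lambda_i\le n_i/m$, the lemma follows. ∎

The uniform vector $\lambda$ and (8) give the bound on $\bar D_\mu$.

**The largest disagreement.** By Lemma 9 and the minimax theorem, some random injective partition has $\mathbb E\epsilon_i\le\eta$ for every $i$. To obtain one partition that serves all $i$, we use independent copies of it on small cells.

Put $\chi(x)=((-1)^{r_i(x)})_i$. Draw $N=\lceil3\log m\rceil$ independent standard Gaussian vectors $g_1,\dots,g_N\in\mathbb R^m$. The signs of the numbers $\langle g_j,\chi(x)\rangle$ divide $S$ into *cells*. Let $B$ be the set of states with $|\langle g_j,\chi(x)\rangle|\le2\|g_j\|_\infty$ for some $j$. A state outside $B\cup\mathcal N$ shares its cell with all its flips. Splitting on whether $\|g_j\|_\infty>2\sqrt{\log m}$ gives
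$$\mathbb E\mu(B)\le N\big(2/m+4\sqrt{\log m/m}\big).$$

For $i\ne j$, the flip $F_i$ preserves $\mu$ and negates $\chi_i\chi_j$ outside $\mathcal N$. So $|\mathbb E_\mu\chi_i\chi_j|\le\gamma$, and two independent samples $x,x'$ satisfy
$$\mathbb E\langle\chi(x),\chi(x')\rangle^2=\sum_{i,j}(\mathbb E_\mu\chi_i\chi_j)^2\le m+m^2\gamma^2.$$
Except with probability $4/m+4\gamma^2$, the angle between $\chi(x)$ and $\chi(x')$ is therefore at least $\pi/3$. In that case they share a cell with probability at most $(2/3)^N\le1/m$. Hence
$$\mathbb E\sum_{\text{cells }X}\mu(X)^2\le5/m+4\gamma^2.$$

Partition each cell by an independent copy of the random partition. The result is injective. Given the cells, $\epsilon_i$ is at most $\mu(B)$ plus a sum of independent variables, one in $[0,\mu(X)]$ for each cell $X$, of total mean at most $\eta$. By Hoeffding's lemma,
$$\mathbb E\max_i\epsilon_i\le\mathbb E\mu(B)+\eta+\sqrt{\tfrac12\log m\,(5/m+4\gamma^2)}\le C\log^2m\,\big(\sqrt m\,\gamma+1/\sqrt m\big).$$
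With (8), this bounds $D^\infty_\mu$. ∎

## Appendix D. Proof of Theorem 4(b) and (c)

### D.1 The twist

In this appendix, $|u|$ is the Hamming weight. The following interface is that of Guo et al. (2026), with different block sizes.

A *twist* of size $k$ has two blocks of $2k$ variables, with values $u'$ and $u''$, and one hidden bit that is not part of the label. Put $f'=\mathbf 1\{|u'|\ge k\}$ and $f''=\mathbf 1\{|u''|\ge k\}$. Every setter updates its coordinate. A setter also toggles the hidden bit if it changes $f'$ while $f''=1$.

Along writes to the first block, the changes of the hidden bit telescope. So all laws hold, except that two setters of different blocks fail to commute when one changes $f'$ and the other changes $f''$. This needs $|u'|,|u''|\in\{k-1,k\}$. Call such states *balanced*.

Fix an order of each block and weights $a<k\le b$. Start with ones at the first $a$ variables of each block. A *loop* writes $1$ to the variables $a+1,\dots,b$ of the first block and then to those of the second. It then writes $0$ to these variables in the first block and then in the second. The weights go once around the boundary of $[a,b]^2$. The value $f'$ changes once with $f''=0$ and once with $f''=1$. So the loop ends at its start label with the hidden bit toggled.

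Every composable interface disagrees with some call of a loop. Otherwise it would pass through the same states. Each write of $1$ changes the state, so that variable initially reads $0$ in the composable interface, and the later write restores this value. The composable interface would then return to its start state, a contradiction.

### D.2 Proof of part (b)

Take one twist of size $k=\lfloor m/4\rfloor$, and let the remaining variables be ordinary coordinates. The flips form a cover, and the uniform distribution $\mu$ is invariant. A state is balanced with probability $O(1/k)$, so $\gamma_\mu\le C/m$.

For $1\le j\le\sqrt k$, take the loop with $a=k-j$ and $b=k+j-1$. Choose the two orders, the initial hidden bit and the remaining coordinates uniformly. For each call, the pair of its argument and its setter is uniform on a class. This class consists of the pairs with given weights $|u'|,|u''|$ in which the setter changes a variable of a given block to a given value.

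Different calls have different pairs of weights, so their classes are disjoint. All weights are within $\sqrt k$ of $k$. So each class has probability at least $c/k$ under a uniform state and a uniform setter. Each of the $\lfloor\sqrt k\rfloor$ loops contains a disagreement. Hence $\bar D_\mu\ge(c/k)\lfloor\sqrt k\rfloor$. ∎

In this cover, flipping a whole block changes its threshold function unless its weight is $k$. So flipping the two blocks in the two possible orders gives different states with probability $1-o(1)$, while $m\gamma_\mu=O(1)$. This is the tightness of Theorem 1(a) claimed in Section 6.

### D.3 Proof of part (c)

**The interface.** Let $k=\lceil\log_2m\rceil$ and $N=\lfloor m/(40k)\rfloor$. Take $N$ twists of size $k$ on disjoint variables, each with its own hidden bit. The remaining $m_0\ge0.9m$ variables form the *clock* $v$. The states are those with $|v|\le N$. If $|v|<N$, a setter acts on its own twist or sets its clock coordinate.

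In each twist, fix a loop with $a=0$ and $b=2k$, and call the arguments of its $8k$ calls its *positions*. A *start state* has $v=0$ and each twist at one of its positions. There are $(8k)^N$ start states, and
$$\binom{m_0}N\ge(m_0/N)^N\ge(8k)^N.$$
Choose a map $\sigma$ from the clock values of weight $N$ onto the start states, with fibers as equal in size as possible. If $|v|=N$, every setter *resets* the state to $\sigma(v)$. Let $\nu$ be the image of the uniform distribution under $\sigma$. It gives each start state mass at least $\frac12(8k)^{-N}$.

**The stationary distribution.** Let $X_0\sim\nu$, apply uniformly random setters, and let $\tau$ be the first time with $|v|=N$. By symmetry, the clock at time $\tau$ is uniform among the values of weight $N$, whatever the start state is. So $X_{\tau+1}\sim\nu$, and the measure
$$G(X)=\mathbb E\sum_{n=0}^\tau\mathbf 1\{X_n\in X\}$$
satisfies $GP=G$. Put $\mu=G/G(S)$. Every state leads to a reset, and hence to every start state. So $\mu$ is the only stationary distribution.

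Below weight $N$, a step raises $|v|$ with probability at least $0.43$ and lowers it with probability at most $1/80$. So each weight is visited at most three times in expectation, and $N\le G(S)\le3N+1$. By Azuma's inequality, $\Pr(\tau\ge n)\le e^{-cn}$ for $n>10N$.

**Failures are rare.** A law instance makes at most two writes in a row. So it can fail only if $|v|\ge N-1$ or some twist is balanced. The first set has $G$-measure at most $4$.

At a position, one block has weight $0$ or $2k$. So a twist needs at least $k-1$ writes to become balanced. In $10N$ steps, its number of writes is at most a binomial variable of mean $40kN/m\le1$. Such a variable reaches $k-1$ with probability at most $1/(k-1)!$. Hence the second set has $G$-measure at most
$$\frac{(10N+1)N}{(k-1)!}+\sum_{n>10N}e^{-cn}=o(1).$$
Therefore $\gamma_\mu\le5/N\le C\log m/m$ for large $m$.

**The distance.** Fix a composable interface, a twist and a time $n<N$. No reset can occur by this time, and $|v|<N$. Suppose first that the start state is uniform. With probability at least $1-4kN/m\ge0.9$, the fixed twist has received no write. Given this event, its position is uniform and independent of the rest of the state.

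For every value of the rest, the loop of this twist contains a disagreement. So, at time $n$, some setter of this twist disagrees with probability at least $0.9/(8k)$. Under $\nu$, the probability is at least half of this. Summing over the $N$ times and the $N$ twists gives
$$\bar D_\mu\ge\frac1{2m}\cdot\frac{N^2}{3N+1}\cdot\frac{0.9}{16k}\ge\frac c{\log^2m}.$$
∎
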